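\documentclass[nonacm,10pt,screen]{acmart}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\II}{\boldsymbol{I}}
\newcommand{\Tr}{\boldsymbol{T\!r}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\IA}{\mathcal{I}_{\mathcal{A}}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\id}{\mathit{id}}
\begin{document}
\title{Currying and Transposition in Ribbon Combinatory Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\authorsaddresses{}

\begin{abstract}
Hasegawa and Lechenne showed that ribbon combinatory algebras can be axiomatised by a trace combinator or by a duality, and that they are exactly the algebras of points of reflexive objects in ribbon categories. They also showed that such an algebra determines the category of tensor powers of the object when the trivial loop is the identity. We give a simpler, self-contained proof of these results. It consists of short calculations in a monoid with an endomorphism and does not use the theory of traced monoidal categories. The proof also shows that the exchange axiom for the trace combinator is redundant, and that the condition on the trivial loop is not necessary, which answers a question of theirs.
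\end{abstract}

\maketitle

\section{Introduction}

Since the work of Scott \cite{Sco80}, models of the untyped lambda calculus have been studied as algebras of points of reflexive objects. The ambient category decides what may be done with variables. In a symmetric monoidal category they can be exchanged, and in a braided one an exchange also records which variable passes over the other \cite{Has21}.

For an example, take the combinators $\lambda kxy.k\,(x\,y)$ and $\lambda kxy.k\,y\,x$, and read $k$ as a continuation. The first is then a node with two inputs and one output, and the second is a crossing of two wires. Hasegawa \cite{Has22} expressed ``having $m$ inputs and $n$ outputs'' by an equation, and so built a monoidal category $\IA$ inside any extensional combinatory algebra $\calA$.

Hasegawa and Lechenne \cite{HL24} added twists, and a combinator $\Tr$ which closes a wire into a loop. Their main result has three parts.
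\begin{itemize}
\item \textbf{Trace and duality.} A balanced combinatory algebra has a trace combinator if and only if it has a duality compatible with the twist. It is then called a \emph{ribbon combinatory algebra}.
\item \textbf{Representation.} The points of a reflexive object $A$ in a ribbon category $\bbC$ form a ribbon combinatory algebra $\calA$. Every ribbon combinatory algebra arises in this way, with $\bbC=\IA$.
\item \textbf{Comparison.} The canonical functor $F$ from the tensor powers of $A$ to $\IA$ is bijective on all hom-sets, except possibly on the endomorphisms of the unit. It is an equivalence if the trivial loop $\bigcirc$ on $A$ is the identity.
\end{itemize}

We prove all three parts from the axioms (Theorems \ref{thm:trace}, \ref{thm:rep} and \ref{thm:comp}). Three changes make the proof simpler.

First, we define $F$ by the universal property of currying, before the algebra is constructed. The combinators are then values of $F$, and their axioms are images of equations in $\bbC$. Second, we get the duality directly from $\Tr$, without showing that $\IA$ is traced. Each snake equation takes one line. Third, $F$ is bijective on maps with one output by currying, and a self-duality transposes every map with at least one wire to such a map. This observation replaces the separate fullness and faithfulness arguments of \cite{HL24}.

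We also obtain slightly more. The exchange axiom follows from the other axioms for $\Tr$. The functor $F$ is an isomorphism whenever the unit is a retract of $A$, and this can happen with $\bigcirc\neq\id$.

\paragraph{Organisation}
Section \ref{sec:prelim} lists the elementary facts on monoidal categories that we assume. Section \ref{sec:internal} constructs $\IA$; it is background from \cite{Has22,HL24}, proved here in full. Section \ref{sec:refl} constructs $F$, and Section \ref{sec:ribbon} treats trace and duality. The representation and comparison theorems follow in Section \ref{sec:comp}. Section \ref{sec:related} discusses earlier work, and Section \ref{sec:concl} concludes.

\section{Monoidal categories}\label{sec:prelim}

\paragraph{Notations}
Monoidal categories are taken to be strict, and $f;g$ means $f$ followed by $g$. A \emph{PRO} is a strict monoidal category whose objects are the natural numbers, with tensor $+$. A \emph{PROB} is a braided PRO. For an object $A$ of $\bbC$, the PRO $\bbC|_A$ has hom-sets $\bbC(A^{\otimes m},A^{\otimes n})$. A \emph{point} is a map out of the unit $I$.

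\subsection{Braids, twists and duals}

The facts in this subsection are standard; see \cite{JS93,Shu94}. For a braid $\sigma$, put $D_{X,Y}=\sigma_{X,Y};\sigma_{Y,X}$. Then
\begin{equation}\label{eq:full}
D_{X,Y\otimes Z};(X\otimes D_{Y,Z})=D_{X\otimes Y,Z};(D_{X,Y}\otimes Z),
\end{equation}
both sides being the full twist on three strands. A \emph{twist} is a natural automorphism $\theta$ of the identity functor with $\theta_{X\otimes Y}=D_{X,Y};(\theta_X\otimes\theta_Y)$. A braided category with a twist is \emph{balanced}.

A \emph{left dual} of $X$ is an object $X^*$ with $\eta\colon I\to X\otimes X^*$ and $\varepsilon\colon X^*\otimes X\to I$ satisfying the two snake equations. The transpose $f^*$ of $f\colon X\to X$ is determined by either of
\begin{equation}\label{eq:transpose}
\eta;(f\otimes X^*)=\eta;(X\otimes f^*),\qquad (f^*\otimes X);\varepsilon=(X^*\otimes f);\varepsilon .
\end{equation}
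A \emph{ribbon category} is a balanced category with left duals in which $(\theta_X)^*=\theta_{X^*}$. In a braided category with left duals we have $X^{**}\cong X$, $(X\otimes Y)^*\cong Y^*\otimes X^*$ and $(\sigma_{X,Y})^*=\sigma_{X^*,Y^*}$. Hence the objects satisfying $(\theta_X)^*=\theta_{X^*}$ are closed under $\otimes$. The \emph{trivial loop} on an object $A$ of a ribbon category is
\[
\bigcirc=\eta;\sigma_{A,A^*};(A^*\otimes\theta_A);\varepsilon\colon I\to I .
\]

If the object $1$ of a PRO is its own dual, with unit $\alpha\colon0\to2$ and counit $\beta\colon2\to0$, then \emph{transposition} is the bijection
\begin{equation}\label{eq:bend}
\hom(m,n+1)\cong\hom(m+1,n),\qquad f\mapsto(f+1);(n+\beta),
\end{equation}
with inverse $g\mapsto(m+\alpha);(g+1)$.

\subsection{Reflexive objects}

An object $A$ with a map $\app\colon A\otimes A\to A$ is \emph{reflexive} if $g\mapsto(g\otimes A);\app$ is a bijection $\bbC(X,A)\to\bbC(X\otimes A,A)$ for every $X$. In $\bbC|_A$ define $\app_n\colon1+n\to1$ by $\app_0=\id_1$ and $\app_{n+1}=(\app_n+1);\app$. Currying $m$ times shows that
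\begin{equation}\label{eq:curry}
b\mapsto(b+m);\app_m\quad\text{is a bijection}\quad\hom(0,1)\to\hom(m,1).
\end{equation}

\section{The internal PROB of a combinatory algebra}\label{sec:internal}

\subsection{Balanced algebras}

Let $\calA$ be a set with a binary operation $\cdot$, called application and bracketed to the left, and with an element $\BB$. We always write the dot, and \emph{reserve juxtaposition for composition}:
\[
ab=\BB\cdot a\cdot b,\qquad a'=\BB\cdot a,\qquad\text{so that}\quad a'\cdot b=ab .
\]
Thus $ab$ is the $a\circ b$ of \cite{HL24}. We write $a^{(n)}$ for $a$ with $n$ primes, and $a^n$ for the $n$-fold composite. The braid combinators $\boldsymbol{C}^\pm$ of \cite{HL24} are written $s^\pm$, and we abbreviate $s^+,s^-,\theta^+,\theta^-$ to $s,\bar s,\theta,\bar\theta$.

\begin{definition}[\cite{Has22,HL24}]
A \emph{balanced algebra} (in full, a balanced extensional $\mathbf{BC^\pm I}$-algebra) is such an $\calA$ with further elements $\II,s^\pm,\theta^\pm$ satisfying the following axioms for all $a,b,c$.
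\[
\begin{array}{|rl@{\qquad}rl|}
\hline
(B)&(ab)\cdot c=a\cdot(b\cdot c)&(\mathit{ar}_I)&s\cdot\BB\cdot\II=\II'\\
(C)&s^\pm\cdot a\cdot b\cdot c=a\cdot c\cdot b&(\mathit{ar}_B)&(s\cdot\BB\cdot\BB)(\BB\BB)=\BB'\BB\\
(I)&\II\cdot a=a&(\mathit{ar}_s)&(s\cdot\BB\cdot s^\pm)\BB\BB=(s^\pm)'\BB\BB\\
(C2)&s^+\cdot a\cdot b=s^-\cdot a\cdot b&(\mathit{ar}_\theta)&(s\cdot\BB\cdot\theta^\pm)\BB=(\theta^\pm)'\BB\\
(\mathit{unit})&\II'=\II&(\mathit{nat}_s)&\BB's^\pm=s^\pm(s^\pm)'\BB\\
(\mathit{inv})&s^\pm s^\mp=\II'',\quad\theta^\pm\theta^\mp=\II'&(\mathit{nat}_\theta)&\BB\theta^\pm=\theta^\pm s^\pm\theta^\pm s^\pm\BB\\
(\mathit{YB})&(s^\pm)'s^\pm(s^\pm)'=s^\pm(s^\pm)'s^\pm&(\mathit{pt}_\theta)&s\cdot\theta^\pm\cdot a=s\cdot\II\cdot a\\
\hline
\end{array}
\]
\end{definition}

Omitted brackets are harmless by the first item of the next lemma. Put $a^\bullet=s\cdot\II\cdot a$, so that $a^\bullet\cdot b=b\cdot a$.

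\begin{lemma}\label{lem:basic}
In a balanced algebra:
\begin{enumerate}
\item composition makes $\calA$ a monoid with unit $\II$, and $a\mapsto a'$ is an endomorphism of it;
\item $s^\pm\cdot b\cdot a=a^\bullet b$ and $(a^\bullet)'=a^\bullet s^\pm$;
\item $ba^\bullet=a^\bullet b'$;
\item $(a\cdot b)^\bullet=b^\bullet a^\bullet\BB$;
\item $(a'\BB^n)\cdot\II=a=(a^\bullet\BB^n)\cdot\II$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Applying $(\mathit{ar}_B)$ to $a,b$ gives $a'b'=(ab)'$, and applying this to $c$ gives associativity. The unit laws are $(\mathit{unit})$ and $(\mathit{ar}_I)$ applied to $a$.

(2) Applying $(\mathit{nat}_s)$ to $\II,a$ gives $(a^\bullet)'=s\cdot s^\pm\cdot a$. Applying this to $b$ gives the first equation, and the second follows.

(3) Applying $(\mathit{ar}_s)$ to $b$ gives $b''s=sb''$. Apply this to $\II,a$.

(4) From $\BB'\bar s=\bar s\bar s'\BB$ we get $\BB s=s's\BB'$. Apply this to $\II,a,b$.

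(5) Use $\BB^n\cdot\II=\II$.
\end{proof}

\subsection{Arities}

\begin{definition}[\cite{Has22}]
An element $a$ has \emph{arity} $m\to n$ if $a^\bullet\BB^{m+1}=a'\BB^n$.
\end{definition}

Since $s\cdot\BB\cdot a=a^\bullet\BB$, the four axioms $(\mathit{ar})$ say that $\II\colon0\to0$, $\BB\colon2\to1$, $s^\pm\colon2\to2$ and $\theta^\pm\colon1\to1$. Applying the arity equation to $b$ gives the \emph{interchange law}
\begin{equation}\label{eq:inter}
b^{(m)}a=ab^{(n)}\qquad(a\colon m\to n,\ b\in\calA),
\end{equation}
which we shall often use without comment.

\begin{proposition}\label{prop:pro}
The elements of arity $m\to n$ form the hom-sets of a PRO $\IA$, with $a;b=ab$, $\id_m=\II$, $1+a=a'$ and $a+1=a$. The map $b\mapsto b^\bullet\BB^m$ is a bijection $\calA\to\IA(m,1)$. In particular, $1$ is reflexive with $\app=\BB$.
\end{proposition}
\begin{proof}
Let $a\colon m\to n$ and $b\colon n\to k$. Multiplying the arity equation by $\BB$ gives $a\colon m+1\to n+1$. By Lemma \ref{lem:basic}(3,4),
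\begin{align*}
(a')^\bullet\BB^{m+2}&=a^\bullet\BB^\bullet\BB^{m+3}=a^\bullet\BB'\BB^{m+1}=\BB a^\bullet\BB^{m+1}=\BB a'\BB^n=a''\BB^{n+1},\\
(ab)^\bullet\BB^{m+1}&=b^\bullet(a')^\bullet\BB^{m+2}=b^\bullet a''\BB^{n+1}=a'b^\bullet\BB^{n+1}=(ab)'\BB^k .
\end{align*}
So $a'\colon1+m\to1+n$ and $ab\colon m\to k$. The laws of a PRO are now Lemma \ref{lem:basic}(1) and \eqref{eq:inter}.

For any $b\in\calA$ we have $b^\bullet\colon0\to1$, because
\[
b^{\bullet\bullet}\BB=b^\bullet\II^\bullet s^\bullet\BB^3=b^\bullet\II^\bullet s'\BB^2=b^\bullet s\II^\bullet\BB^2=b^\bullet s\BB=(b^\bullet)'\BB .
\]
Hence $b^\bullet\BB^m\colon m\to1$, and this element determines $b$ by Lemma \ref{lem:basic}(5). Finally, every $a\colon m\to1$ has this form, since
$(a\cdot\II)^\bullet\BB^m=\II^\bullet a^\bullet\BB^{m+1}=\II^\bullet a'\BB=a\II^\bullet\BB=a$.
\end{proof}

We shall use reflexivity as a cancellation rule:
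\begin{equation}\label{eq:cancel}
x\BB^k=y\BB^k\ \Longrightarrow\ x=y\qquad(x,y\colon m\to1).
\end{equation}

\subsection{Adding braids and twists}

Let $c_n^\pm=s^\pm(s^\pm)'\cdots(s^\pm)^{(n-1)}$, which carries one wire across $n$ wires, and write $c_n=c_n^+$. Then $c_0=\II$ and $c_{n+1}=sc_n'=c_ns^{(n)}$.

\begin{proposition}\label{prop:balanced}
$\IA$ is a balanced PROB with $\sigma_{1,1}=s$ and $\theta_1=\theta$. In particular,
\begin{equation}\label{eq:slide}
h'c_n^\pm=c_m^\pm h\qquad(h\colon m\to n).
\end{equation}
\end{proposition}
\begin{proof}
We prove \eqref{eq:slide} with the sign $+$; the other sign is treated identically. The maps satisfying it are closed under composition and, by interchange, under $h\mapsto h+1$. They include every $b^\bullet$ by Lemma \ref{lem:basic}(2), and $\BB$ by $(\mathit{nat}_s)$. By Proposition \ref{prop:pro} they therefore include all maps with one output. For a general $h$, use this for $h'\BB^n$ and $\BB^n$:
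\[
s(c_mh)'\BB^n=c_{1+m}h'\BB^n=(h'\BB^n)'s=h''c_{1+n}\BB^n=s(h'c_n)'\BB^n .
\]
Cancel $s$ and use Lemma \ref{lem:basic}(5).

Let $\sigma_{m,n}$ be the usual word in $s,s',\dots$ crossing $m$ wires over $n$ wires. The hexagon laws hold by interchange. They reduce naturality to that of $\sigma_{1,n}=c_n^+$ and $\sigma_{n,1}=(c_n^-)^{-1}$, which is \eqref{eq:slide}.

Define $\theta_0=\II$ and $\theta_{1+n}=D_{1,n}\theta\theta_n'$. By \eqref{eq:full} and induction on $m$, we have $\theta_{m+n}=D_{m,n};(\theta_m+\theta_n)$. So the maps $h$ with $\theta_mh=h\theta_n$ are closed under composition and tensor. They include every $b^\bullet$ by $(\mathit{pt}_\theta)$, and $\BB$ by $(\mathit{nat}_\theta)$, since $\theta_2=ss\theta\theta'=\theta s\theta s$. Hence they include all maps with one output. For a general $h$,
\[
D_{1,m}\theta(\theta_mh)'\BB^n=\theta_{1+m}h'\BB^n=h'\BB^n\theta=h'\theta_{1+n}\BB^n=D_{1,m}\theta(h\theta_n)'\BB^n ,
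\]
and we conclude as before.
\end{proof}

\section{The algebra of a reflexive object}\label{sec:refl}

Let $A$ be a reflexive object in a balanced category $\bbC$. We work in $\bbC|_A$ and put $\calA=\bbC(I,A)$. For $a\in\calA$ let $\widehat a=(a+1);\app\colon1\to1$. This map determines $a$, and we define application by $a\cdot b=(a+b);\app=b;\widehat a$.

For $f\colon m\to n$, let $Ff\in\calA$ be the unique point, given by \eqref{eq:curry}, such that
\begin{equation}\label{eq:F}
(\widehat{Ff}+m);\app_m=(1+f);\app_n .
\end{equation}
Informally, $Ff=\lambda k\,\vec x.\,k\,f(\vec x)$. Put
\[
\BB=F(\app),\qquad\II=F(\id_0),\qquad s^\pm=F(\sigma_{1,1}^{\pm1}),\qquad\theta^\pm=F(\theta_1^{\pm1}).
\]

\begin{proposition}\label{prop:F}
$\calA$ is a balanced algebra, and $F\colon\bbC|_A\to\IA$ is a strict monoidal functor preserving braids and twists. It is the only strict monoidal functor which sends $\app$ to $\BB$ and each point $a$ to $a^\bullet$.
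\end{proposition}
\begin{proof}
Take \eqref{eq:F} for $f=\id_0$, $\app$ and $\sigma_{1,1}^{\pm1}$, and precompose with points. This gives
\begin{equation}\label{eq:hats}
\widehat{\II}=\id_1,\qquad(\widehat{a'}+1);\app=\app;\widehat a,\qquad\widehat{ab}=\widehat b;\widehat a,\qquad\widehat{s^\pm\cdot b\cdot a}=\widehat b;(1+a);\app,
\end{equation}
where the last equation uses $(a+1);\sigma_{1,1}^{\pm1}=1+a$. Thus $(B)$, $(C)$, $(I)$ and $(C2)$ hold, and composition is associative with unit $\II$. Since $\widehat{Fa}=(1+a);\app$, we also get $Fa=a^\bullet$ and $s\cdot b\cdot a=a^\bullet b$.

Next we claim, for $f\colon m\to n$ and $g\colon n\to k$, that
\begin{equation}\label{eq:functor}
F(f+1)=Ff,\qquad F(1+f)=(Ff)',\qquad F(f;g)=(Ff)(Fg).
\end{equation}
In each case the right-hand side satisfies the equation defining the left-hand side. For the first, tensor \eqref{eq:F} with $1$ and compose with $\app$. For the other two, \eqref{eq:hats} gives
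\begin{align*}
(\widehat{(Ff)'}+1+m);\app_{1+m}&=(\app+m);(1+f);\app_n=(2+f);\app_{1+n},\\
((\widehat{Fg};\widehat{Ff})+m);\app_m&=(1+f);(\widehat{Fg}+n);\app_n=(1+(f;g));\app_k .
\end{align*}

By \eqref{eq:functor}, applying $F$ to equation \eqref{eq:F} itself gives
$(Ff)^\bullet\BB^{m+1}=(Ff)'\BB^n$.
So $Ff$ has arity $m\to n$, which proves the four axioms $(\mathit{ar})$. Each remaining axiom is the image under $F$ of an equation in $\bbC$: $(\mathit{unit})$ of $1+\id_0=\id_0+1$, $(\mathit{inv})$ of invertibility, $(\mathit{YB})$ of the braid relation, and $(\mathit{nat}_s)$, $(\mathit{nat}_\theta)$, $(\mathit{pt}_\theta)$ of naturality at $\app$ and at points. Now \eqref{eq:functor} says that $F$ is strict monoidal. It preserves braids and twists, since these are generated by $\sigma_{1,1}$ and $\theta_1$.

If $G$ is another functor as in the statement, applying it to \eqref{eq:F} gives $(Gf)'\BB^n=(Ff)^\bullet\BB^{m+1}=(Ff)'\BB^n$. So $Gf=Ff$ by Lemma \ref{lem:basic}(5).
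\end{proof}

By the uniqueness clause, $F$ is the functor which \cite{HL24} defines by means of the trace.

\begin{lemma}[\cite{Hin22,HL24}]\label{lem:selfdual}
If $\bbC$ is a ribbon category, then $A\cong A\otimes A^*$, and $A$ is its own dual with a unit $\alpha$ satisfying $\alpha;(\theta_1+1)=\alpha;(1+\theta_1)$.
\end{lemma}
\begin{proof}
Both $A$ and $A\otimes A^*$ represent $\bbC(-\otimes A,A)$, so they are isomorphic. Hence $A^*\cong A^{**}\otimes A^*\cong A\otimes A^*\cong A$. Transport $\eta$ and $\varepsilon$ along this isomorphism. The equation follows from $(\theta_A)^*=\theta_{A^*}$ and the naturality of $\theta$.
\end{proof}

\section{Trace and duality}\label{sec:ribbon}

\begin{definition}[\cite{HL24}]
A balanced algebra is \emph{traced} if it has an element $\Tr$ satisfying the following axioms (left and right tightening, yanking, and exchange).
\[
\begin{array}{|rl@{\qquad}rl|}
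\hline
(\mathit{LT})&\Tr\colon1\to2&(Y)&\Tr\cdot s^\pm=\theta^\pm\\
(\mathit{RT})&\Tr'\BB^\bullet\BB^2=\BB\,\Tr&(\mathit{Ex})&\Tr^2\,\bar s^\bullet\BB s'=\Tr^2\\
\hline
\end{array}
\]
A \emph{duality} is a pair $\alpha\colon0\to2$, $\beta\colon2\to0$ with $\alpha\beta'=\II=\alpha'\beta$. The algebra is \emph{ribbon} if it has a duality with $\alpha\theta^\pm=\alpha(\theta^\pm)'$.
\end{definition}

We have rewritten the axioms of \cite{HL24} using $s\cdot\BB\cdot a=a^\bullet\BB$ and $\II'=\II$. The two signs in the last condition are equivalent, as one sees by multiplying by $\bar\theta\bar\theta'$.

\subsection{From trace to duality}

In this subsection $\Tr$ is assumed to satisfy $(\mathit{LT})$, $(\mathit{RT})$ and $(Y)$. Write $T(f)=\Tr\cdot f$. One may think of $T(f)$ as $f$ with its first output fed back to its first input.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item $T(f)'=\Tr\,f'\BB$ and $T(a'fb')=a\,T(f)\,b$ for all $a,b,f\in\calA$.
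\item If $f\colon1+m\to1+n$, then $T(f)\colon m\to n$ and $T(f)'=T(\bar sf's)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first equation is $(\mathit{RT})$ applied to $f$. Applying it to $b$ gives $T(f)b=T(fb')$. The interchange law $a'\Tr=\Tr\,a''$ applied to $f$ gives $aT(f)=T(a'f)$.

(2) The arity equation is
\[
T(f)^\bullet\BB^{m+1}=f^\bullet\Tr^\bullet\BB^{m+2}=f^\bullet\Tr'\BB^{m+2}=\Tr\,f^\bullet\BB^{m+2}=\Tr\,f'\BB^{n+1}=T(f)'\BB^n .
\]
Using \eqref{eq:slide} for $T(f)$ and then for $f$, we get
$T(f)'=c_mT(f)c_n^{-1}=T(\bar s\,c_{1+m}f\,c_{1+n}^{-1}\,s)=T(\bar sf's)$.
\end{proof}

As a map $1\to2$, the element $\Tr$ is the abstraction node of the lambda calculus. Since $T$ acts on the first wire, we move the argument of application and the bound variable of abstraction to that wire:
\[
p=s\BB\colon2\to1,\qquad q=\Tr\,\bar s\colon1\to2 .
\]

\begin{lemma}\label{lem:beta}
For $f\colon1+m\to1+n$ we have $T(fq)'\,p=f=q\,T(pf)'$. Moreover, $T(pq)=\II$.
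\end{lemma}
\begin{proof}
The braid relation gives $\bar s's^\pm s'=s(s^\pm)'\bar s$. Equation \eqref{eq:slide} gives $\Tr's=s\,\Tr\,\bar s'$ and $\bar s\BB'=s'\BB\bar s$. By Lemma \ref{lem:T}(1) and $(Y)$, it follows that
\[
q's^\pm p'=\Tr's\,(s^\pm)'\,\bar s\BB'=s\,\Tr\,(s^\pm)'\BB\,\bar s=s(\theta^\pm)'\bar s=\theta^\pm .
\]
Also $T(\bar s\theta)=T(\theta'\bar s)=\theta\bar\theta=\II$ and $T(\bar\theta s)=T(s\bar\theta')=\theta\bar\theta=\II$. Therefore, by Lemma \ref{lem:T},
\begin{align*}
T(fq)'\,p&=T(\bar sf'\,q'sp')=T(\bar sf'\theta)=T(\bar s\theta)\,f=f,\\
q\,T(pf)'&=T(q'\bar sp'\,f's)=T(\bar\theta f's)=f\,T(\bar\theta s)=f .
\end{align*}
For $e=T(pq)\colon1\to1$, the first line with $f=p$ gives $se\BB=e's\BB=s\BB$. So $e=\II$ by \eqref{eq:cancel}.
\end{proof}

\begin{proposition}\label{prop:duality}
The elements $\alpha=T(qq)\colon0\to2$ and $\beta=T(pp)\colon2\to0$ form a duality.
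\end{proposition}
\begin{proof}
Lemma \ref{lem:beta} gives $\alpha'p=q$ and $q\beta'=p$. By tightening and interchange,
\begin{align*}
\alpha\beta'&=T(qq\beta'')=T(q\beta'q)=T(pq)=\II,\\
\alpha'\beta&=T(\alpha''pp)=T(p\alpha'p)=T(pq)=\II .\qedhere
\end{align*}
\end{proof}

\subsection{From duality to trace}

\begin{lemma}\label{lem:R}
In a balanced algebra let $\alpha\colon0\to2$ and $t\colon2\to0$, and put $R=\alpha't^\bullet\BB^2$.
\begin{enumerate}
\item $R$ satisfies $(\mathit{LT})$, $(\mathit{RT})$ and $(\mathit{Ex})$.
\item If $(\alpha,\beta)$ is a duality, then $R$ satisfies $(Y)$ if and only if $t=s\theta\beta$ and $\alpha\theta=\alpha\theta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u=t^\bullet\BB^2\colon2\to1$. Then $R=\alpha'u$ has arity $1\to2$, which is $(\mathit{LT})$. The arity equation of $t$ reads $u\BB=t'$. From \eqref{eq:slide} we have
\begin{equation}\label{eq:cups}
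\alpha(s^\pm)'=\alpha's^\mp,\qquad(s^\pm)'t=s^\mp t' .
\end{equation}

(1) The two sides of $(\mathit{RT})$ are $\alpha''\,u'\BB^\bullet\BB^2$ and $\alpha''\,\BB u$. They are equal by \eqref{eq:cancel}, because
\[
(u'\BB^\bullet\BB^2)\BB=u'\BB'\BB=t''\BB=\BB t'=(\BB u)\BB .
\]
For $(\mathit{Ex})$, equation \eqref{eq:cups} and interchange move a crossing around two nested cups or caps:
\[
\alpha\alpha's''=\alpha\alpha''\bar s'=\alpha\alpha\bar s'=\alpha\alpha's,\qquad
\bar s''t't=s't''t=s'tt=\bar st't .
\]
The map $w=uu\colon3\to1$ satisfies $R^2=(\alpha\alpha')'w$ and $w\BB^2=ut'\BB=(t't)'$. Hence
\[
(w\bar s^\bullet\BB)\BB^2=w\bar s'\BB^2=(\bar s''t't)'=(\bar st't)'=(\bar s'w)\BB^2 ,
\]
and $w\bar s^\bullet\BB=\bar s'w$ by \eqref{eq:cancel}. Thus
$R^2\bar s^\bullet\BB s'=(\alpha\alpha')'\bar s'ws'=(\alpha\alpha's''\bar s)'w=R^2$.

(2) We have $R\cdot f=\alpha f't$, so $R\cdot s^\pm=\alpha'(s^\mp t)$ by \eqref{eq:cups}. On the other hand $\theta^\pm=\alpha'(\theta^\pm\beta)$. By \eqref{eq:bend}, axiom $(Y)$ therefore says
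\[
t=s\theta\beta=\bar s\bar\theta\beta .
\]
Naturality of the twist at $\beta$ gives $ss\theta\beta=\bar\theta'\beta$. So the second equality is equivalent to $\bar\theta'\beta=\bar\theta\beta$, that is, to $\theta\beta=\theta'\beta$. By \eqref{eq:transpose}, this and $\alpha\theta=\alpha\theta'$ both say that $\theta^*=\theta$.
\end{proof}

\begin{theorem}\label{thm:trace}
For a balanced algebra the following are equivalent:
\begin{enumerate}
\item it is traced;
\item it has an element $\Tr$ satisfying $(\mathit{LT})$, $(\mathit{RT})$ and $(Y)$;
\item it is ribbon.
\end{enumerate}
Any $\Tr$ as in (2) equals $\alpha'(s\theta\beta)^\bullet\BB^2$, for every duality $(\alpha,\beta)$. In particular it is unique and satisfies $(\mathit{Ex})$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:R} with $t=s\theta\beta$ shows that (3) implies (1), and (1) contains (2).

Assume (2). Dualities exist by Proposition \ref{prop:duality}; let $(\alpha,\beta)$ be any one. Regard $\beta$ as a map $3\to1$ and put $t=T(\beta)\colon2\to0$. Then $\Tr\,\beta'\BB=t'=t^\bullet\BB^3$, so $\Tr\,\beta'=t^\bullet\BB^2$ by \eqref{eq:cancel}. Hence
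\[
\Tr=\Tr\,(\alpha'\beta)'=\alpha'\,\Tr\,\beta'=\alpha't^\bullet\BB^2 .
\]
Lemma \ref{lem:R}(2) now gives (3) and $t=s\theta\beta$.
\end{proof}

A \emph{ribbon combinatory algebra} is a balanced algebra satisfying these conditions.

\section{Representation and comparison}\label{sec:comp}

\begin{theorem}\label{thm:rep}
If $A$ is a reflexive object in a ribbon category $\bbC$, then $\bbC(I,A)$ is a ribbon combinatory algebra. Conversely, for every ribbon combinatory algebra $\calA$, the internal PROB $\IA$ is a ribbon category with reflexive object $1$, and $a\mapsto a^\bullet$ is an isomorphism $\calA\cong\IA(0,1)$ of ribbon combinatory algebras.
\end{theorem}
\begin{proof}
The algebra $\bbC(I,A)$ is balanced by Proposition \ref{prop:F}. The functor $F$ carries the self-duality of Lemma \ref{lem:selfdual} to a duality with $\alpha\theta=\alpha\theta'$.

Conversely, $\IA$ is balanced and $1$ is reflexive, by Propositions \ref{prop:pro} and \ref{prop:balanced}. The object $1$ is its own dual and $\theta^*=\theta$. Both properties pass to its tensor powers, so $\IA$ is a ribbon category. The map $a\mapsto a^\bullet$ is bijective by Proposition \ref{prop:pro}, and preserves application by Lemma \ref{lem:basic}(4). For the reflexive object $1$ of $\IA$, equation \eqref{eq:F} reads $(Ff)\BB^{m+1}=f'\BB^n$, so $Ff=f^\bullet$. Hence $a\mapsto a^\bullet$ preserves $\BB,\II,s^\pm,\theta^\pm,\alpha$ and $\beta$, and then $\Tr$ by Theorem \ref{thm:trace}.
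\end{proof}

\begin{theorem}\label{thm:comp}
Let $A$ be a reflexive object in a ribbon category $\bbC$, and let $\calA=\bbC(I,A)$. Then
\[
F\colon\bbC(A^{\otimes m},A^{\otimes n})\to\IA(m,n)
\]
is bijective whenever $m+n>0$. If $I$ is a retract of $A$, and in particular if $\bigcirc=\id_I$, then $F\colon\bbC|_A\to\IA$ is an isomorphism of balanced PROBs.
\end{theorem}
\begin{proof}
$F$ sends $(b+m);\app_m$ to $b^\bullet\BB^m$. By \eqref{eq:curry} and Proposition \ref{prop:pro}, it is therefore bijective for $n=1$.

A strict monoidal functor takes the self-duality of Lemma \ref{lem:selfdual} to a self-duality, and commutes with the transpositions \eqref{eq:bend}. These reduce any $(m,n)$ with $m+n>0$ to $(m+n-1,1)$.

Suppose that $i\colon0\to1$ and $r\colon1\to0$ satisfy $i;r=\id_0$. Composition with $i$ and $r$, and with $Fi$ and $Fr$, makes the map $F$ on $\hom(0,0)$ a retract of the map $F$ on $\hom(0,1)$. A retract of a bijection is a bijection. Finally, $\bigcirc$ factors through $A\otimes A^*\cong A$, so $\bigcirc=\id_I$ provides such $i$ and $r$.
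\end{proof}

\paragraph{Remark on the endomorphisms of the unit}
The two partial results of \cite{HL24} on $\hom(0,0)$ also follow. In general $\bigcirc=i;r$ for some $i\colon0\to1$ and $r\colon1\to0$. For $a\in\IA(0,0)$ we have $a(Fi)=Fh$ for some $h$, so $a(F\bigcirc)=F(h;r)$ lies in the image of $F$. For $f\colon0\to0$, equation \eqref{eq:F} says $\widehat{Ff}=1+f$, so $F$ is faithful when $A\otimes(-)$ is.

\medskip
Hasegawa and Lechenne ask whether $\bigcirc=\id_I$ is necessary for $F$ to be an equivalence. It is not.

\begin{example}\label{ex:mat}
Let $\bbC$ be the category of countable sets and matrices with entries in $\mathbb{N}\cup\{\infty\}$, with cartesian product as tensor (cf.\ \cite{LMMP13}). It is a ribbon category with a symmetric braid, the identity twist, and $X^*=X$. A bijection $\mathbb{N}\times\mathbb{N}\cong\mathbb{N}$ makes $A=\mathbb{N}$ reflexive. The singleton $I$ is a retract of $A$, so $F$ is an isomorphism. However, $\bigcirc=\sum_{n\in\mathbb{N}}1=\infty\neq1$.
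\end{example}

\section{Related Work}\label{sec:related}

\subsection{Internal PROs}

Arities, the internal PRO and the braided axioms are due to Hasegawa \cite{Has22}; as \cite{HL24} explains, the arity equation goes back to Curry. Section \ref{sec:internal} contains no new result. The calculations in Proposition \ref{prop:pro} mostly follow those two papers, and the reduction of naturality for $h$ to naturality for $h'\BB^n$ is indicated in \cite{HL24}. The case $n=1$ of Theorem \ref{thm:comp} is part of the correspondence between extensional combinatory algebras and closed operads \cite{Has22,Has23}. Related results without trace or duality have been obtained for the planar calculus by Nester \cite{Nes26} and for the linear calculus by De Faveri \cite{DF26}.

\subsection{Traces and reflexive objects}

Abstract traces were introduced by Joyal, Street and Verity \cite{JSV96}. The exchange axiom, and the uniqueness of the trace on a ribbon category, are treated in \cite{Has09}. Lemma \ref{lem:T}(2) is a form of the usual superposing law. Hines \cite{Hin22} proved that reflexive objects in compact closed categories are self-dual, and the same argument is used for ribbon categories in \cite{HL24}.

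\subsection{The proof of Hasegawa and Lechenne}

The statements and the axioms for twist, trace and duality come from \cite{HL24}. So do two ideas used in Section \ref{sec:ribbon}: that $\Tr$ is also the abstraction node, and that a duality can be made by tracing two abstraction nodes and two application nodes. Our $\alpha$ and $\beta$ are mirror images of theirs.

That paper develops a diagrammatic calculus for abstraction, application and trace, and establishes that $\IA$ is a traced category before deriving the duality. For the comparison it proves four fullness lemmas, and obtains faithfulness from an explicit tangle which almost inverts $F$. Here these steps are replaced by Lemmas \ref{lem:T} and \ref{lem:beta}, Proposition \ref{prop:duality}, and the transposition argument of Theorem \ref{thm:comp}. Sliding, vanishing and the $\mathbf{Int}$ construction are not needed.

One formula differs. The trace combinator which \cite{HL24} obtains from a duality is $\alpha'\beta^\bullet\BB^2$. This agrees with ours when $\beta=s\theta\beta$, as is the case for the duality constructed there from a reflexive object. By Lemma \ref{lem:R}(2), an arbitrary duality requires the factor $s\theta$. For instance, in Example \ref{ex:mat} the matrix of any permutation of $\mathbb{N}$ is the counit of a duality, and it is symmetric only if the permutation is an involution.

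\section{Summary and future work}\label{sec:concl}

\paragraph{Summary}
Ribbon combinatory algebras have been characterised, represented and compared with their ambient categories using currying and transposition. Currying determines $F$ and proves equations between maps with one output. Two tightening axioms and yanking produce a self-duality, and transposition along a self-duality handles the remaining hom-sets.

\paragraph{Future work}
Our proof relies on the uniqueness of currying. It would be interesting to see how much of it survives in the non-extensional setting of \cite{Has23}, where \eqref{eq:cancel} is not available in this form.

\end{document}
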